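\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\spn}[2]{#1\langle #2\rangle}
\newcommand{\vir}{{\rm vir}}

\title{Central slope Kronecker moduli via bordered matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, by linear algebra, of the functional equation of Astruc,
Chapoton, Martinez and Reineke for the motives of framed Kronecker moduli of
central slope.
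\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kronecker moduli classify semistable $m$-tuples of matrices of a fixed size under
simultaneous row and column operations. In the coprime case, their Betti numbers
are given by a Harder--Narasimhan recursion; see \cite{ReinekeHNS}. Much more is
known at central slope, that is, for square or nearly square matrices. There the
Euler characteristics were found by torus localization in \cite{Weist}, and they
count intervals in higher Tamari lattices; see \cite{BFP,ACMR}. The related
formula for the central wall of a rank two scattering diagram is proved in
\cite{ReinekeFE}, and a combinatorial approach to it is presented in \cite{BLM}.

Astruc, Chapoton, Martinez and Reineke refined these numerical results to
motives. The purpose of this note is to give an elementary proof of their
theorem \cite[Theorem~1.1]{ACMR}.

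\begin{theorem}\label{main}
Let $m\geq 2$. Let $K_{d,d}^{(m),{\rm fr}}$ be the moduli space of stable pairs
consisting of $m$ linear maps between two $d$-dimensional complex vector spaces
and a vector in their target, and let $v=-\LL^{1/2}$ $($see
Section~{\rm\ref{recoll}}$)$. Then
$$F(t)=1+\sum_{d\geq 1}\left[K_{d,d}^{(m),{\rm fr}}\right]_\vir t^d$$
is the unique power series with $F(0)=1$ and
\begin{equation}\label{functional}
F(t)=\prod_{i=1}^m\left(1-v^{2i-m-1}t\prod_{j=1}^{m-2}
F\left(v^{2i-2j-2}t\right)\right)^{-1}.
\end{equation}
\end{theorem}

The only earlier proof known to us is the one in \cite{ACMR}. It realizes
reflection functors on quiver moduli, matches two families of stabilities on a
quiver with three vertices, and combines the resulting isomorphisms with
dualities of Kronecker moduli and with two theorems of \cite{ER} on framed
moduli. This leads to a $v$-difference equation, from which
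\eqref{functional} is deduced.

We obtain the same difference equation by deleting the last row and the last
column of a matrix. Stability of the original framed matrix means that the
smaller matrix is semistable, that the deleted column is a generating vector in
its cokernel, and that the deleted row is independent of the other rows. Vectors
in the target and vectors in the cokernel are counted by one and the same
stratification. The difference equation then factors, and \eqref{functional}
follows by telescoping. The only facts used without proof are the construction of
the moduli spaces as quotients and the basic rules for computing motives.

The stratification, according to the subobject generated by a framing, is a known
method. For vectors in the target it gives a case of \cite[Theorem~5.2]{ER}, and
framed objects in general abelian categories are treated in \cite{Moz}. The
cokernel is the vector space which a reflection functor would produce, but we need
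no property of these functors. The plan of passing through the difference
equation, and of showing that the ratio of the two sides of \eqref{functional} is
invariant under rescaling $t$, is taken from \cite{ACMR}.

Section~\ref{recoll} contains the definitions. The two kinds of framings are
counted in Section~\ref{series}, and they are compared in Section~\ref{border}.
In Section~\ref{central} we prove Theorem~\ref{main}, and we also recover the
description of the unframed moduli spaces given in \cite[Theorem~6.1]{ACMR}.

\section{Recollections on Kronecker moduli}\label{recoll}

\subsection{Motives}

Let $\LL$ be the class of the affine line in the Grothendieck ring of complex
varieties. All series have coefficients in
$$R=K_0({\rm Var}_\CC)\left[\LL^{\pm1/2},(1-\LL^i)^{-1},\,i\geq1\right].$$
We put $v=-\LL^{1/2}$, and $[X]_\vir=v^{-\dim X}[X]$ for irreducible $X$. We use
the following standard rules; see \cite{Bridge}. A morphism which is bijective on
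complex points gives an equality of classes. Classes are multiplicative in
Zariski-locally trivial fibrations. These include principal bundles for products
of general linear groups, as well as maps to products of Grassmannians, or to
$\CC^d\setminus\{0\}$, which are equivariant for the corresponding general linear
groups. The classes $\gamma_d=[\GL_d(\CC)]$ are invertible in $R$, and
\begin{equation}\label{gamma}
\gamma_d=\LL^{d-1}(\LL^d-1)\gamma_{d-1},\qquad
\left[\Gr_k(\CC^{k+l})\right]=\frac{\gamma_{k+l}}{\LL^{kl}\gamma_k\gamma_l}.
\end{equation}

\subsection{Framed moduli spaces}

We view a tuple $f=(f_1,\ldots,f_m)\in\Hom(V,W)^m$ also as a linear map
$f\colon V\to W^m$. For a subspace $U\subset V$, we write
$$\spn fU=f_1(U)+\cdots+f_m(U)\subset W.$$
Now let $V=W=\CC^d$. The tuple $f$ is \emph{semistable} if
$\dim\spn fU\geq\dim U$ for all $U\subset V$. In this case, we call $U$
\emph{tight} if equality holds; in particular, $0$ and $V$ are tight. Let $S_d$
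be the variety of semistable tuples.

A pair $(f,w)\in S_d\times W$ is \emph{stable} if there is no tight $U\neq V$
with $w\in\spn fU$. The stable pairs form an open subset $X_d$ of
$\Hom(V,W)^m\times W$. By definition, $K_{d,d}^{(m),{\rm fr}}$ is the quotient of
$X_d$ by $\GL(V)\times\GL(W)$, and the quotient map is a principal bundle; see
\cite{King,ER}. The coefficient of $t^d$ in $F(t)$ is therefore
\begin{equation}\label{Fd}
F_d=v^{-(m-2)d^2-d}\,[X_d]/\gamma_d^2.
\end{equation}

\section{Generating series for two framings}\label{series}

For $f\in S_d$ and a tight subspace $U$, we define a vector space $E_f(U)$ and an
integer $r$ in one of the following two ways:
\begin{align*}
&\text{target framing:}&E_f(U)&=\spn fU\subset W,&r&=1;\\
&\text{cokernel framing:}&E_f(U)&=\left(\spn fU^m+f(V)\right)/f(V)\subset\Coker f,
&r&=m-1.
\end{align*}
Thus $E_f(V)$ is $W$ or $\Coker f=W^m/f(V)$, respectively.

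\begin{lemma}\label{smallest}
For both framings, $E_f(U)$ has dimension $r\dim U$, and it is canonically
identified with $E_{f'}(U)$, where $f'\in\Hom(U,\spn fU)^m$ is the restriction of
$f$. For every $\xi\in E_f(V)$, there is a smallest tight $U$ with
$\xi\in E_f(U)$.
\end{lemma}

\begin{proof}
The first claim needs proof only for the cokernel. If $f(x)\in\spn fU^m$, then
$\spn f{U+\CC x}=\spn fU$, so $x\in U$ by semistability. Hence $f$ is injective
(take $U=0$), and $E_f(U)=\spn fU^m/f(U)$, as required.

For tight $U$ and $T$, we have
\begin{align*}
\dim(U+T)+\dim(U\cap T)&\leq\dim\spn f{U+T}+\dim\spn f{U\cap T}\\
&\leq\dim\spn fU+\dim\spn fT=\dim U+\dim T.
\end{align*}
The outer terms agree, so $U+T$ and $U\cap T$ are tight. Since
$E_f(U)+E_f(T)=E_f(U+T)$, the space $E_f(U)\cap E_f(T)$ has dimension
$r\dim(U\cap T)$, and thus it equals its subspace $E_f(U\cap T)$. So the tight
$U$ with $\xi\in E_f(U)$ are closed under intersection.
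\end{proof}

The pairs $(f,\xi)$ with $\xi\in E_f(V)$ thus form a vector bundle of rank $rd$
over $S_d$. We call such a pair \emph{generating} if the smallest subspace in
Lemma~\ref{smallest} is $V$. This condition is open because Grassmannians are
projective. For the target framing, the variety of generating pairs is $X_d$. For
the cokernel framing, we denote it by $Y_d$. In analogy with \eqref{Fd}, we define
$A(t)=\sum_{d\geq0}A_dt^d$ and $C(t)=\sum_{d\geq0}C_dt^d$ by
$$A_d=v^{-(m-2)d^2}\,[S_d]/\gamma_d^2,\qquad
C_d=v^{-(m-2)d^2-(m-1)d}\,[Y_d]/\gamma_d^2.$$
The varieties $S_0$, $X_0$ and $Y_0$ are points, so all three series have
constant term $1$.

\begin{proposition}[\textit{cf.} \cite{ER,Moz}]\label{quotients}
We have
$$F(t)=\frac{A(vt)}{A(v^{-1}t)}\quad\text{and}\quad
C(t)=\frac{A(v^{m-1}t)}{A(v^{1-m}t)}.$$
\end{proposition}

\begin{proof}
Choose one of the framings, and write $Z_d$ for $X_d$ or $Y_d$ accordingly. We
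sort all pairs $(f,\xi)$ by the smallest subspace $U$ of Lemma~\ref{smallest} and
by $U'=\spn fU$.

Fix $U\subset V$ and $U'\subset W$ of dimension $k$, and put $l=d-k$. After
choosing complements, the tuples with $\spn fU\subset U'$ are those of the form
$$f=\begin{pmatrix}f'&*\\0&f''\end{pmatrix}.$$
Such a tuple is semistable if and only if $f'$ and $f''$ are. Indeed, if $f$ is
semistable, then so is $f'$, we have $\spn fU=U'$, and
$\dim\spn{f''}{T/U}=\dim\spn fT-k\geq\dim T/U$ for $T\supset U$. The converse
holds because every $T\subset V$ satisfies
$$\dim\spn fT\geq\dim\spn{f'}{T\cap U}+\dim\spn{f''}{(T+U)/U}.$$

By Lemma~\ref{smallest}, the pairs giving rise to $(U,U')$ are therefore those
for which $(f',\xi)\in Z_k$, $f''\in S_l$, and the block $*\in\CC^{mkl}$ is
arbitrary. Letting $(U,U')$ vary, we obtain
$$\LL^{rd}[S_d]=\sum_{k+l=d}\left[\Gr_k(\CC^d)\right]^2\LL^{mkl}[Z_k][S_l].$$
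We multiply by $v^{-(m-2)d^2-rd}/\gamma_d^2$ and use \eqref{gamma} and
$d^2=k^2+2kl+l^2$. This gives
$$v^{rd}A_d=\sum_{k+l=d}\left(v^{-(m-2)k^2-rk}\,[Z_k]/\gamma_k^2\right)v^{-rl}A_l.$$
The term in parentheses is $F_k$ or $C_k$, respectively, which proves both
formulas.
\end{proof}

\section{Bordered matrices}\label{border}

We now regard a tuple as a single matrix with entries in $\CC^m$. For $d\geq1$,
let $H_d$ be the open set of all $h\in\Hom(\CC^d,\CC^{d-1})^m$ such that
\begin{equation}\label{hall}
\dim\spn hU\geq\dim U\quad\text{for all subspaces }U\neq\CC^d.
\end{equation}
Deleting a row leads from $X_d$ to $H_d$, and deleting a column leads from $H_d$
to $Y_{d-1}$.

\begin{proposition}\label{delete}
For $d\geq1$, we have
$$[X_d]=(\LL^d-1)(\LL^{md}-\LL^{d-1})[H_d]\quad\text{and}\quad
[H_d]=\LL^{d-1}[Y_{d-1}].$$
\end{proposition}

\begin{proof}
\emph{The last row.} The vector $w$ of a stable pair is non-zero. At the cost of
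a factor $\LL^d-1$, we may thus fix it to be the last basis vector of $W$. Let
$h$ consist of the first $d-1$ rows of $f$. Then $\dim\spn hU$ equals
$\dim\spn fU-1$ if $w\in\spn fU$, and equals $\dim\spn fU$ otherwise. Hence
$(f,w)$ is stable if and only if $h\in H_d$ and $\spn fV=W$.

The last condition says that the $d$ rows of $f$ are linearly independent in
$\CC^{md}$. The $d-1$ rows of any $h\in H_d$ are independent, by \eqref{hall} for
a hyperplane $U$. So the last row ranges over the complement of a subbundle of
rank $d-1$ in $H_d\times\CC^{md}$. This proves the first formula.

\emph{The last column.} Write $\CC^d=V_0\oplus\CC e$, with $e$ the last basis
vector. Decompose $h$ into the square matrix $g=h|_{V_0}$ and the column
$c=h(e)\in(\CC^{d-1})^m$. For the subspaces $U\subset V_0$, condition
\eqref{hall} says that $g\in S_{d-1}$; we assume this from now on. The remaining
proper subspaces are the $U=U_0\oplus\CC(e+x)$ with $U_0\subsetneq V_0$ and
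$x\in V_0$. For these,
$$\spn hU=\spn g{U_0}+\sum_{i=1}^m\CC\,(c_i+g_i(x)).$$
Since $\dim\spn g{U_0}\geq\dim U_0=\dim U-1$, condition \eqref{hall} fails for
$U$ exactly when $U_0$ is tight for $g$ and $c+g(x)\in\spn g{U_0}^m$. For a given
tight $U_0$, such an $x$ exists exactly when the class $\bar c\in\Coker g$ lies in
$E_g(U_0)$. Therefore $h\in H_d$ if and only if $(g,\bar c)\in Y_{d-1}$. The map
$(g,c)\mapsto(g,\bar c)$ is a surjection of vector bundles over $S_{d-1}$ with
kernel of rank $d-1$, and the second formula follows.
\end{proof}

By \eqref{gamma}, the two formulas combine to
$$(\LL^d-1)\,[X_d]/\gamma_d^2=\left(\LL^{(m-1)d+1}-1\right)[Y_{d-1}]/\gamma_{d-1}^2.$$
After multiplication by $v^{-(m-2)d^2-2d}$, this reads
\begin{equation}\label{coefficients}
\left(v^d-v^{-d}\right)F_d=\left(v^{(m-1)d+1}-v^{-(m-1)d-1}\right)C_{d-1}.
\end{equation}
Summing over $d\geq 1$ gives the difference equation of
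\cite[Corollary~6.2]{ACMR} in the following form.

\begin{corollary}\label{difference}
We have
$$F(vt)-F(v^{-1}t)=v^mt\,C(v^{m-1}t)-v^{-m}t\,C(v^{1-m}t).$$
\end{corollary}

\section{The functional equation}\label{central}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
We put
$$P(t)=\frac{A(v^{m-2}t)}{A(v^{2-m}t)}\quad\text{and}\quad D(t)=1-tP(t).$$
By Proposition~\ref{quotients}, we have $P(t)=\prod_{j=1}^{m-2}F(v^{m-1-2j}t)$.
So \eqref{functional} asserts that the series
$$Q(t)=F(t)\prod_{i=1}^mD(v^{2i-m-1}t)$$
equals $1$. The same proposition gives
$$C(v^{m-1}t)=F(vt)P(v^mt)\quad\text{and}\quad C(v^{1-m}t)=F(v^{-1}t)P(v^{-m}t),$$
which turns Corollary~\ref{difference} into
$$F(vt)D(v^mt)=F(v^{-1}t)D(v^{-m}t).$$
Multiplying by $\prod_{i=1}^{m-1}D(v^{2i-m}t)$, we get $Q(vt)=Q(v^{-1}t)$. Since
$v^d-v^{-d}$ is invertible in $R$ for $d\geq1$, it follows that $Q(t)=Q(0)=1$.

Finally, the coefficient of $t^d$ on the right-hand side of \eqref{functional} is
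a polynomial in $v^{\pm1}$ and $F_0,\ldots,F_{d-1}$ with integer coefficients.
Hence the solution is unique, and every $F_d$ is a Laurent polynomial in $v$.
\end{proof}

The argument also covers $m=1$, provided that the inner product in
\eqref{functional} is then read as $P(t)=F(t)^{-1}$; it gives $F(t)=1+t$.

The variety $H_d$ also accounts for the unframed moduli space $K_{d,d-1}^{(m)}$.
The following is \cite[Theorem~6.1]{ACMR}, with the difference operators used
there written out.

\begin{corollary}
For $d\geq1$, we have
$F_d=[\PP^{(m-1)d}]_\vir\,[K_{d,d-1}^{(m)}]_\vir$. Moreover,
$$\sum_{d\geq1}\left[\PP^{d-1}\right]_\vir\left[K_{d,d-1}^{(m)}\right]_\vir t^d
=t\prod_{i=1}^{m-1}F(v^{m-2i}t).$$
\end{corollary}

\begin{proof}
A tuple $h\in\Hom(\CC^d,\CC^{d-1})^m$ is semistable if
$\dim\spn hU\geq\frac{d-1}{d}\dim U$ for all $U$. As dimensions are integers,
this is equivalent to \eqref{hall}. Since $d$ and $d-1$ are coprime,
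$H_d\to K_{d,d-1}^{(m)}$ is a principal bundle for the group
$(\GL_d(\CC)\times\GL_{d-1}(\CC))/\CC^*$; see \cite{King}. The character
$(a,b)\mapsto\det a/\det b$ splits off the scalars. So this group is a direct
factor of $\GL_d(\CC)\times\GL_{d-1}(\CC)$, and the bundle is Zariski-locally
trivial. By Proposition~\ref{delete} and \eqref{gamma},
$$\left[K_{d,d-1}^{(m)}\right]=\frac{(\LL-1)[H_d]}{\gamma_d\gamma_{d-1}}
=\frac{\LL-1}{\LL^d-1}\cdot\frac{[Y_{d-1}]}{\gamma_{d-1}^2}.$$
As $\dim K_{d,d-1}^{(m)}=(m-2)d(d-1)$, this means that
$C_{d-1}=[\PP^{d-1}]_\vir[K_{d,d-1}^{(m)}]_\vir$. The first claim now follows
from \eqref{coefficients}, because $[\PP^{n-1}]_\vir=(v^n-v^{-n})/(v-v^{-1})$.
The second follows from Proposition~\ref{quotients}, which gives
$C(t)=\prod_{i=1}^{m-1}F(v^{m-2i}t)$.
\end{proof}

As an example, let $m=3$ and $d=2$. A point of $Y_1$ is a non-zero vector
$g\in\CC^3$ together with a non-zero vector in $\CC^3/\CC g$, so
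$[Y_1]=(\LL^3-1)(\LL^2-1)$. Proposition~\ref{delete} then gives
$$\left[K_{2,2}^{(3),{\rm fr}}\right]=\frac{(\LL^5-1)(\LL^3-1)}{(\LL-1)^2}
=1+2\LL+3\LL^2+3\LL^3+3\LL^4+2\LL^5+\LL^6,$$
in agreement with the list in \cite[Section~6]{ACMR}.

\end{document}
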